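\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\A}{\mathcal A}
\newcommand{\Dk}{\mathcal D^{\mathrm{kin}}}
\newcommand{\Dd}{\mathcal D^{\mathrm{dif}}}
\newcommand{\D}{\mathsf D}
\newcommand{\V}{\mathsf V}
\newcommand{\q}{\mathsf q}
\newcommand{\h}{\mathsf h}

\begin{document}

\title[$\varphi$-entropies and the diffusion limit]{$\varphi$-entropies: a sharp comparison of the kinetic Fokker-Planck equation with its diffusion limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the kinetic Fokker-Planck equation with friction $\gamma$, at time $t$, and the overdamped Fokker-Planck equation, at time $t/\gamma$, for a potential whose Hessian is bounded from below by $-K$. We prove two estimates with a universal constant $C$. If $1/\gamma\le t\le\gamma/K$, the entropies which the two equations dissipate from the same initial datum agree up to a factor $1+C/\sqrt{\gamma t}$. For every $t>0$, the squared $\mathrm L^1$ distance between the two solutions is at most $C\,\big((\gamma t)^{-1}+K\gamma^{-2}\big)$ times the initial entropy. These orders are optimal. They do not depend on the dimension and require no spectral gap, no upper bound on the Hessian and no regularity of the datum. Both estimates extend to the power entropies which interpolate between the Gibbs entropy and the variance and, up to a factor $2$, to all $\varphi$-entropies. As a consequence, a $\varphi$-entropy is hypocoercive for the kinetic equation if and only if it is coercive for the diffusion. For a convex potential, its relaxation time is of order $1/\gamma+\gamma/\Lambda$, where $\Lambda$ is the best constant in the entropy -- entropy production inequality.
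\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

Let us say that a function $\varphi$, continuous on $[0,\infty)$ and of class $C^2$ on $(0,\infty)$, is \emph{admissible} if
\[
\varphi(1)=\varphi'(1)=0\,,\qquad\varphi''>0\,,\qquad1/\varphi''\ \mbox{is concave}\,.
\]
The \emph{$\varphi$-entropy} of a probability density $g$ with respect to a probability measure $\mu$ is $\E_\varphi[g]:=\int\varphi(g)\,d\mu$. The main examples are
\[
\varphi_1(w)=w\log w-w+1\,,\qquad\varphi_p(w)=\frac{w^p-1-p\,(w-1)}{p-1}\,,\quad1<p\le2\,,
\]
for which we write $\E_p$. Our reference measures are $d\nu=e^{-\psi}dx$ on $\R^d$ and $d\mu=(2\pi)^{-d/2}e^{-|v|^2/2}\,d\nu\,dv$ on $\R^d\times\R^d$, and functions of $x$ are also regarded as functions of $(x,v)$. The only assumption on the potential is that, for some $K\ge0$,
\begin{equation}\label{H}
\psi\in C^\infty(\R^d)\,,\qquad\mathrm{Hess}\,\psi\ge-K\,\mathrm{Id}\,,\qquad\nu(\R^d)=1\,,\qquad\int|x|^2\,d\nu<\infty\,.
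\end{equation}
The letters $C$ and $c$ denote positive \emph{universal} constants. They may change from line to line, but depend on none of $d$, $\psi$, $K$, $\varphi$, the friction, the time or the solution.

\medskip
Let $Q_s$ be the semigroup of the \emph{Fokker-Planck equation}, written for the density relative to $\nu$:
\begin{equation}\label{FP}
\partial_sw=\Delta w-\nabla\psi\cdot\nabla w\,.
\end{equation}
It dissipates $\E_\varphi$ at the rate $\I_\varphi[w]:=\int\varphi''(w)\,|\nabla w|^2\,d\nu$. We call a probability density \emph{regular} if it lies between two positive constants, and denote by $\Lambda_\varphi\ge0$ the best constant in the \emph{entropy -- entropy production} inequality
\begin{equation}\label{EEP}
\I_\varphi[w]\ge\Lambda_\varphi\,\E_\varphi[w]\qquad\mbox{for all smooth regular densities }w\,.
\end{equation}
This coercivity estimate gives $\E_\varphi[Q_sw]\le e^{-\Lambda_\varphi s}\,\E_\varphi[w]$.

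Let $P_t$ be the semigroup of the \emph{kinetic Fokker-Planck equation} with friction $\gamma>0$, written for the density relative to $\mu$:
\begin{equation}\label{KFP}
\partial_tg+v\cdot\nabla_xg-\nabla\psi\cdot\nabla_vg=\gamma\,(\Delta_vg-v\cdot\nabla_vg)\,.
\end{equation}
Here the entropy production vanishes on all functions of $x$, and decay is a matter of \emph{hypocoercivity}. J.~Dolbeault and X.~Li~\cite{DL} investigated which parts of the theory of $\varphi$-entropies carry over from~\eqref{FP} to~\eqref{KFP}, and obtained sharp and improved decay estimates for the harmonic potential. For general convex potentials, rates of optimal order are now known at the two ends of the family $\E_p$. The case $p=2$ was treated in~\cite{CLW}, and the case $p=1$ is the following recent result.

\begin{proposition}[J.~Lu~\cite{Lu}, B.~Li and J.~Lu~\cite{LL}]\label{Prop:Lu}
Assume~\eqref{H} with $K=0$. Then $\E_1[P_tg]\le C\exp\big(-c\,\min\{\gamma,\Lambda_{\varphi_1}/\gamma\}\,t\big)\,\E_1[g]$ for every density $g$ and every $t\ge0$.
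\end{proposition}

Such a result relates the worst-case rates of the two equations. We shall show that the equations can be compared \emph{solution by solution}, for every $\varphi$-entropy, whether or not~\eqref{EEP} holds with a positive constant. Let $\Pi$ be the average in $v$ with respect to the Gaussian measure. Starting from the same density $g$, the entropies dissipated by the two evolutions are
\[
\Dk_t[g]:=\E_\varphi[g]-\E_\varphi[P_tg]\qquad\mbox{and}\qquad\Dd_s[g]:=\E_\varphi[g]-\E_\varphi[Q_s\Pi g]\,.
\]
We set $\kappa_\varphi=1$ if $\varphi=\varphi_p$ with $p\in[1,2]$, and $\kappa_\varphi=2$ for any other admissible function.

\begin{theorem}\label{Thm:Comp}
Assume~\eqref{H}. Let $\varphi$ be admissible and let $g$ be a density with $\E_\varphi[g]<\infty$. If $\gamma t\ge1$ and $Kt\le\gamma$, then
\begin{equation}\label{Comp}
\frac1\kappa\,\Dd_{t/\gamma}[g]\le\Dk_t[g]\le\kappa\,\Dd_{t/\gamma}[g]\qquad\mbox{with}\qquad\kappa=\kappa_\varphi\Big(1+\frac C{\sqrt{\gamma t}}\Big)\,.
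\end{equation}
\end{theorem}

Our second result compares the solutions themselves, and holds at all times.

\begin{theorem}\label{Thm:Limit}
Assume~\eqref{H}. Let $\varphi$ be admissible and let $g$ be a density. For all $\gamma>0$ and $t>0$,
\begin{equation}\label{Limit}
\int\varphi''\Big(\frac{P_tg+Q_{t/\gamma}\Pi g}2\Big)\,\big|P_tg-Q_{t/\gamma}\Pi g\big|^2\,d\mu\le C\,\Big(\frac1{\gamma t}+\frac K{\gamma^2}\Big)\,\E_\varphi[g]\,,
\end{equation}
where the integrand is $0$ if both densities vanish. In particular, for all $s>0$,
\begin{equation}\label{L1L2}
\|P_{\gamma s}g-Q_s\Pi g\|_{\mathrm L^1(\mu)}\le\frac C\gamma\sqrt{\Big(\frac1s+K\Big)\,\E_1[g]}\,,\qquad\|P_{\gamma s}-Q_s\Pi\|_{\mathrm L^2(\mu)\to\mathrm L^2(\mu)}\le\frac C\gamma\sqrt{\frac1s+K}\,.
\end{equation}
If $K=0$, the quadratic Wasserstein distance between the spatial marginals satisfies
\begin{equation}\label{W2}
\sup_{s\ge0}\,W_2\big((\Pi P_{\gamma s}g)\,\nu,\,(Q_s\Pi g)\,\nu\big)\le\frac1\gamma\sqrt{8\,\E_1[g]}\,.
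\end{equation}
\end{theorem}

The power of $\gamma t$ in~\eqref{Comp}, both terms in~\eqref{Limit} and the power of $\gamma$ in~\eqref{W2} are optimal: see Section~\ref{Sec:Opt}. Theorem~\ref{Thm:Limit} contains no Gronwall factor and no mixing time. It therefore covers the metastable time scales of a potential with many wells, and potentials with no spectral gap. The datum need not be smooth or close to a local equilibrium.

The comparison also settles the relation between coercivity and hypocoercivity, for every $\varphi$-entropy. Let us define the \emph{relaxation time}
\[
t_\varphi:=\inf\big\{t>0\,:\,\E_\varphi[P_tg]\le\tfrac12\,\E_\varphi[g]\ \mbox{for all densities }g\big\}\,.
\]

\begin{corollary}\label{Cor:Hypo}
Assume~\eqref{H}. Let $\varphi$ be admissible, $\Lambda=\Lambda_\varphi$ and $\gamma>0$.
\begin{itemize}
\item[(i)] We have $\E_\varphi[P_tg]\le e^{1-\lambda t}\,\E_\varphi[g]$ for all $g$ and $t\ge0$, with $\displaystyle\lambda=\frac{c\,\gamma\,\Lambda}{\gamma^2+\Lambda+K}$.
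\item[(ii)] If $\varphi=\varphi_p$, $p\in[1,2]$, one can also take $\displaystyle\lambda=\frac\Lambda\gamma\Big(1-C\,\frac{\sqrt{\Lambda+K}}\gamma\Big)$.
\item[(iii)] The time $t_\varphi$ is finite if and only if $\Lambda>0$. If $K=0$, then
\[
\max\Big\{\frac1{7\gamma},\frac\gamma{4\Lambda}\Big\}\le t_\varphi\le C\,\Big(\frac1\gamma+\frac\gamma\Lambda\Big)\,.
\]
\end{itemize}
\end{corollary}

For a convex potential, the best friction is thus of order $\sqrt{\Lambda_\varphi}$ and the best relaxation time is of order $1/\sqrt{\Lambda_\varphi}$, uniformly in $\varphi$. By~(ii), the rate $\Lambda$ of the diffusion is recovered with its exact constant as $\gamma\to\infty$.

The method is as follows. If $F(t,s)$ is half the squared Wasserstein distance between the kinetic marginal at time $t$ and the diffusion at time $s$, then the evolution variational inequalities of the two equations add up to a \emph{linear parabolic inequality} for $F$, in which the spatial entropies cancel. A maximum principle with a quadratic barrier leads to~\eqref{W2} and~\eqref{Comp}. Since the error in~\eqref{Comp} is summable over dyadic scales, the kinetic entropy is almost convex in time. With a finer barrier, this makes the Wasserstein errors summable over scales, and a log-Harnack inequality converts them into~\eqref{Limit}. All these estimates are linear in the entropy, which is why the case $\varphi=\varphi_1$ implies the others.

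\medskip
We end this introduction with the related literature. The theory of $\varphi$-entropies for~\eqref{FP} was developed in~\cite{BE,Be,LO,AMTU,Ch}. For hypocoercivity in general we refer to~\cite{HN,Vi,DMS}. Kinetic $\varphi$-entropies were studied in~\cite{AE,DL,Mo} by means of modified Fisher informations, for potentials which are quadratic or have a bounded Hessian. For $p=2$, rates as in Corollary~\ref{Cor:Hypo}~(i) are known from~\cite{CLW,FLL}, and the square-root lower bound on the relaxation time is due to A.~Eberle and F.~L\"orler~\cite{EL}. For $p=1$, J.~Lu~\cite{Lu} had the idea of differentiating the Wasserstein distance to equilibrium twice in time; also see~\cite{LL0}. B.~Li and J.~Lu~\cite{LL} turned it into a kinetic evolution variational inequality, from which they deduced entropy decay when $K$ is smaller than the constant in Talagrand's inequality. Their inequality, recalled in Proposition~\ref{Prop:KEVI}, is the main input of this paper.

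The diffusion limit goes back to H.~Kramers~\cite{Kr} and E.~Nelson~\cite{Ne}. Quantitative versions, which also cover nonlinear models, can be found in~\cite{CT,Hu,CJ}, and uniformity in time has been obtained from hypocoercivity, for instance in~\cite{BF}. In the estimates that we know of, the constants depend on the time interval or on a spectral gap, and on bounds for the force or for derivatives of the solution. We are not aware of an earlier statement like Theorem~\ref{Thm:Comp} or Theorem~\ref{Thm:Limit}. Doubling the time variable is a classical tool for first order evolutions~\cite{CE}, and error estimates based on evolution variational inequalities are well known for the implicit Euler scheme~\cite{NSV,AGS}. The way we add up the errors in Section~\ref{Sec:Limit} is an instance of the shifted composition rule of J.~Altschuler and S.~Chewi~\cite{AC}.

\section{A review of entropy and transport estimates}\label{Sec:Review}

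This section gathers the tools. They are known, or follow quickly from classical facts.

\subsection{From the Gibbs entropy to all $\varphi$-entropies}

Integral representations are a standard way of comparing divergences: see for instance~\cite{CRS}. We combine them with the classical equivalence of concave functions and complete Bernstein functions.

\begin{lemma}\label{Lem:Mix}
If $\varphi$ is admissible, there are $\alpha\ge0$ and a nonnegative measure $\mathsf m$ on $[0,\infty)$ such that
\[
\varphi''(w)\le\alpha+\int\frac{d\mathsf m(r)}{w+r}\le\kappa_\varphi\,\varphi''(w)\qquad\forall\,w>0\,.
\]
\end{lemma}

\begin{proof}
The cases of $\varphi_1$ and $\varphi_2$ are obvious. For $1<p<2$, $\varphi_p''(w)=p\,w^{p-2}$ is a multiple of $\int_0^\infty r^{p-2}(w+r)^{-1}dr$. In general, $k=1/\varphi''$ is positive and concave on $(0,\infty)$, so that $k(w)=k_0+k_1w+\int\min\{w,r\}\,d\mathsf n(r)$ with $k_0,k_1\ge0$ and $\mathsf n=-k''\ge0$. Replacing $\min\{w,r\}$ by $wr/(w+r)$, we obtain a complete Bernstein function $\tilde k$ with $k/2\le\tilde k\le k$. The reciprocal of a nonzero complete Bernstein function is a Stieltjes function \cite[Theorem~7.3]{SSV}, which means that $1/\tilde k$ has the required form.
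\end{proof}

\begin{lemma}\label{Lem:Transfer}
Let $\mathcal U_\varphi[g]$ and $\mathcal V_\varphi[g]$ be two of the following quantities: $\E_\varphi[g]$, $\Dk_t[g]$, $\Dd_s[g]$, the left-hand side of~\eqref{Limit}. If $\mathcal U_{\varphi_1}\le M\,\mathcal V_{\varphi_1}$ on all regular densities, then $\mathcal U_\varphi\le\kappa_\varphi M\,\mathcal V_\varphi$ on all regular densities, for every admissible $\varphi$. The same holds in the class of smooth regular densities depending only on $x$, with $\I_\varphi$ added to the list.
\end{lemma}

\begin{proof}
For $r\ge0$, the function $\theta_r(w)=(1+r)\,\varphi_1\big(\frac{w+r}{1+r}\big)$ satisfies $\theta_r''(w)=1/(w+r)$. Since $P_t$, $Q_s$ and $\Pi$ are linear and preserve constants, we have $\mathcal U_{\theta_r}[g]=(1+r)\,\mathcal U_{\varphi_1}\big[\frac{g+r}{1+r}\big]$, and likewise for~$\mathcal V$. Hence the inequality holds with constant $M$ for $\theta_r$, and for $\varphi_2=\lim_{r\to\infty}2r\,\theta_r$. Each quantity in the list is linear in $\varphi$, so that it also holds for $\tilde\varphi=\frac\alpha2\,\varphi_2+\int\theta_r\,d\mathsf m(r)$. Finally, each quantity is nonnegative for convex $\varphi$, by Jensen's inequality. As $\tilde\varphi-\varphi$ and $\kappa_\varphi\varphi-\tilde\varphi$ are convex, we get $\mathcal U_\varphi\le\mathcal U_{\tilde\varphi}\le M\,\mathcal V_{\tilde\varphi}\le\kappa_\varphi M\,\mathcal V_\varphi$.
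\end{proof}

It is enough to prove the estimates of Section~\ref{Sec:Intro} for regular densities. Indeed, assume that $\E_\varphi[g]<\infty$ and let $g_n=(1-\frac1n)\min\{g,n\}+c_n$, where $c_n\in[\frac1n,1]$ normalizes the mass. Then $g_n\to g$ in $\mathrm L^1(\mu)$ and $g_n\le g+1$. Since $\varphi''$ is nonincreasing, we have $\varphi(w+1)\le\varphi(3)+4\,\varphi(w)$. If $\mathsf M$ is one of $\mathrm{Id}$, $P_t$, $Q_s\Pi$, it follows that $\varphi(\mathsf Mg_n)\le\varphi(0)+\varphi(3)+4\,\varphi(\mathsf Mg)$, and $\E_\varphi[\mathsf Mg_n]\to\E_\varphi[\mathsf Mg]$ by dominated convergence. The left-hand sides of~\eqref{Limit} and~\eqref{W2} are lower semicontinuous.

\subsection{The diffusion equation}

From now on all densities are regular, unless otherwise stated. We use the notation $H=\E_1$, $I=\I_{\varphi_1}$ and
\[
W(a,b)=W_2(a\nu,b\nu)\,,\qquad H(a|b)=\int a\log\frac ab\,d\mu\,,\qquad\h(a,b)=\big\|\sqrt a-\sqrt b\,\big\|_{\mathrm L^2(\mu)}\,,
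\]
and recall that $\h^2(a,b)\le H(a|b)$. Let $w$ and $\tilde w$ be densities on $\R^d$ and $\sigma_s=Q_sw$. The following consequences of~\eqref{H} are classical: see~\cite{AGS,AGS2,BGL,OV}. For $0\le a\le b$,
\begin{equation}\label{D1}
H(\sigma_a)-H(\sigma_b)=\int_a^bI(\sigma_s)\,ds\,,\qquad W(\sigma_a,\sigma_b)\le\int_a^b\sqrt{I(\sigma_s)}\,ds\,,
\end{equation}
and the Bakry-Emery estimate says that
\begin{equation}\label{D2}
s\mapsto e^{-2Ks}\,I(\sigma_s)\quad\mbox{is nonincreasing}\,.
\end{equation}
With $d^+/ds$ denoting the upper right derivative, the evolution variational inequality, the contraction estimate and the HWI inequality are
\begin{gather}
\frac{d^+}{ds}\,\frac12\,W^2(\sigma_s,\tilde w)\le H(\tilde w)-H(\sigma_s)+\frac K2\,W^2(\sigma_s,\tilde w)\qquad\forall\,s\ge0\,,\label{EVI}\\
W(Q_sw,Q_s\tilde w)\le e^{Ks}\,W(w,\tilde w)\,,\label{Contr}\\
H(w)-H(\tilde w)\le\sqrt{I(w)}\,W(w,\tilde w)+\frac K2\,W^2(w,\tilde w)\,.\label{HWI}
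\end{gather}
We also need the log-Harnack inequality~\cite{Wa}: if $f$ lies between two positive constants, then
\[
Q_s(\log f)(x)\le\log Q_sf(y)+\frac{K\,|x-y|^2}{2\,(1-e^{-2Ks})}\,.
\]
The last term is understood as $|x-y|^2/(4s)$ if $K=0$. It is at most $|x-y|^2/s$ if $Ks\le1$.

\begin{lemma}\label{Lem:Shift}
If $a$, $b$, $w$ are densities on $\R^d$, $s>0$ and $Ks\le1$, then
\begin{equation}\label{Shift}
H(Q_sa\,|\,Q_sw)\le H(b\,|\,w)+W^2(a,b)/s\,.
\end{equation}
For any density $g$ on $\R^d\times\R^d$ and any $s\ge0$,
\begin{equation}\label{Recov}
H(g\,|\,Q_{2s}\Pi g)\le H(g)-H(Q_s\Pi g)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $f=Q_sa/Q_sw$. We integrate the log-Harnack inequality against an optimal coupling of $a\nu$ and $b\nu$, and get $H(Q_sa|Q_sw)\le\int b\,\log Q_sf\,d\nu+W^2(a,b)/s$. The integral is at most $H(b|w)$, because $w\,Q_sf$ is a probability density. For~\eqref{Recov}, the Markov operator $\mathsf M=Q_s\Pi$ is self-adjoint, so that $\int g\log\mathsf M^2g\,d\mu\ge\int g\,\mathsf M(\log\mathsf Mg)\,d\mu=H(\mathsf Mg)$.
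\end{proof}

\subsection{The kinetic equation}

Under~\eqref{H}, $P_t$ is a Markov semigroup which preserves $\mu$ and is strongly continuous in $\mathrm L^1(\mu)$. Let
\[
g_t=P_tg\,,\qquad\rho_t=\Pi g_t\,,\qquad\V(t)=H(g_t)-H(\rho_t)\ge0\,.
\]
For a regular $g$, these densities are regular and their entropies are continuous in $t$. The entropy $H(g_t)$ is dissipated at the rate $\gamma\int|\nabla_vg_t|^2/g_t\,d\mu$, which is at least $2\gamma\,\V(t)$ by the Gaussian logarithmic Sobolev inequality. The measure $\rho_t\nu$ is transported by the velocity field $u=\Pi(v\,g_t)/\rho_t$, and $\int|u|^2\rho_t\,d\nu\le2\,\V(t)$. We refer to~\cite{LL} for these facts, which give
\begin{equation}\label{K1}
2\gamma\int_a^b\V\,dt\le H(g_a)-H(g_b)\,,\qquad W(\rho_a,\rho_b)\le\int_a^b\sqrt{2\,\V}\,dt\,.
\end{equation}

\begin{proposition}[{B.~Li and J.~Lu \cite[Theorem~1.2]{LL}}]\label{Prop:KEVI}
Assume~\eqref{H}, and let $g\mu$ and $w\nu$ be probability measures with finite entropy and finite second moment. Then $F(t)=\frac12\,W^2(\rho_t,w)$ is of class $C^1$ on $[0,\infty)$ and, in the sense of distributions on $(0,\infty)$,
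\begin{equation}\label{KEVI}
F''+\gamma\,F'\le H(w)-H(g_t)+3\,\V+K\,F=H(w)-H(\rho_t)+2\,\V+K\,F\,.
\end{equation}
\end{proposition}

The sign convention for $K$ in~\cite{LL} is opposite to ours.

\section{Sharp comparison of the two equations}\label{Sec:Main}

The change of variables $(t,s,x,v)\mapsto(\gamma t,\gamma^2s,\gamma x,v)$ preserves entropies, multiplies $W$ by $\gamma$ and replaces $(\gamma,K,\Lambda_\varphi)$ by $(1,K/\gamma^2,\Lambda_\varphi/\gamma^2)$. \emph{In Sections~\ref{Sec:Rough}--\ref{Sec:Cor} we therefore take $\gamma=1$.} We fix a regular density $g\not\equiv1$ and define
\[
\sigma_s=Q_s\rho_0\,,\quad\D(t)=H(g)-H(g_t)\,,\quad\Gamma(s)=H(g)-H(\sigma_s)\,,\quad F(t,s)=\tfrac12\,W^2(\rho_t,\sigma_s)\,.
\]
Both $\D$ and $\Gamma$ are nondecreasing, and $\Gamma(s)=\V(0)+\int_0^sI(\sigma_u)\,du$ is positive for $s>0$. By~\eqref{D1}, \eqref{K1} and the Cauchy-Schwarz inequality,
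\begin{equation}\label{Triangle}
W(\rho_t,\sigma_s)\le\sqrt{t\,\D(t)}+\sqrt{s\,\Gamma(s)}\,.
\end{equation}
The mean value of a nonincreasing function over an interval does not increase when the endpoints move to the right. Hence~\eqref{D1} and~\eqref{D2} give, for $0<a\le b$, $s\ge0$ and $T>0$,
\begin{gather}
\max\Big\{I(\sigma_b),\frac{\Gamma(b)}b\Big\}\le e^{2Kb}\,\frac{\Gamma(a)}a\,,\label{Concave}\\
W(\sigma_s,\sigma_T)\le e^{K\max\{s,T\}}\,|s-T|\,\sqrt{\Gamma(T)/T}\,.\label{Lip}
\end{gather}

\subsection{Estimates up to a constant}\label{Sec:Rough}

\begin{lemma}\label{Lem:Rough}
For $0<\tau\le T$ and $s\ge0$, we have
\begin{equation}\label{Window}
\Gamma(s)-\D(T)\le\frac C\tau\,\D(T)+C\,\Big(\frac1{\tau^2}+\frac1\tau+K\Big)\max_{T-\tau\le t\le T}F(t,s)\,.
\end{equation}
There is a universal constant $c_0\in(0,1]$ such that, for all $T>0$,
\begin{equation}\label{AllT}
\Gamma\Big(\frac{c_0\,T^2}{1+T+KT^2}\Big)\le C\,\frac{1+T+KT^2}T\,\D(T)\,.
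\end{equation}
If $T\ge1$ and $KT\le1$, then
\begin{equation}\label{Rough}
c\,\Gamma(T)\le\D(T)\le C\,\Gamma(T)\,.
\end{equation}
\end{lemma}

\begin{proof}
Fix a smooth probability density $\chi$ with compact support in $(0,1)$. We test~\eqref{KEVI}, with $w=\sigma_s$, against $\tau^{-1}\chi((T-t)/\tau)$. Using $H(g_t)-H(\sigma_s)\ge\Gamma(s)-\D(T)$ for $t\le T$, and~\eqref{K1}, we obtain~\eqref{Window}. With $\tau=T$ and~\eqref{Triangle}, this gives
\[
\Gamma(s)\le C\,\frac{1+T+KT^2}{T^2}\,\big(T\,\D(T)+s\,\Gamma(s)\big)\,,
\]
and~\eqref{AllT} follows by absorbing the last term.

If $T\ge1$ and $KT\le1$, the argument of $\Gamma$ in~\eqref{AllT} lies in $[c_0T/3,T]$, and~\eqref{Concave} yields the first inequality in~\eqref{Rough}. For the second one, let $\D=\D(T)$ and $\Gamma=\Gamma(T)$. By~\eqref{HWI} and~\eqref{Concave},
\begin{equation}\label{Upper}
\D-\Gamma\le H(\sigma_T)-H(\rho_T)\le e\,\sqrt{\Gamma/T}\;W(\rho_T,\sigma_T)+\frac1{2T}\,W^2(\rho_T,\sigma_T)\,.
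\end{equation}
We insert~\eqref{Triangle}, divide by $\sqrt\D+\sqrt\Gamma$, and find that $\sqrt\D\le(2e+3)\sqrt\Gamma$.
\end{proof}

\subsection{Doubling the time variable}

Let us introduce the operator
\[
\A:=\partial_t^2+\partial_t+\partial_s\,.
\]
The sum of~\eqref{EVI} and~\eqref{KEVI} is, formally, $\A F\le2\,\V(t)+2K F$. We use it through the following maximum principle.

\begin{lemma}\label{Lem:Max}
Let $Z\in C^2([0,T]\times[0,S])$, $R\in C([0,T])$ and $m(t)=\min_{0\le s\le S}(F+Z)(t,s)$. Assume that for each $t\in[0,T]$ the minimum is attained at some $s_t<S$ such that
\[
(\A Z+2KF)(t,s_t)\le R(t)\,,
\]
and that $\partial_t(F+Z)(0,s_0)\le0$. Then
\[
m(t)\le m(0)+\int_0^t\big(1-e^{u-t}\big)\,\big(2\,\V(u)+R(u)\big)\,du\qquad\forall\,t\in[0,T]\,.
\]
\end{lemma}

\begin{proof}
For $\varepsilon>0$, let $y$ solve $y''+y'=2\V+R+\varepsilon$ with $y(0)=y'(0)=0$. We claim that the continuous function $m-y$ is concave in the variable $\zeta=1-e^{-t}$. Otherwise, for some constant~$k$, $m-y-k\,\zeta$ has a local minimum at a point $\bar t\in(0,T)$. With $\bar s=s_{\bar t}$, so does
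\[
U(t)=(F+Z)(t,\bar s)-y(t)-k\,\zeta(t)\,.
\]
By~\eqref{KEVI}, $U''+U'$ is bounded from above, as a distribution, by the continuous function
\[
J(t)=H(\sigma_{\bar s})-H(\rho_t)+(KF+\partial_t^2Z+\partial_tZ)(t,\bar s)-R(t)-\varepsilon\,.
\]
Since $\bar s<S$ is a minimizer, \eqref{EVI} gives
\[
0\le H(\rho_{\bar t})-H(\sigma_{\bar s})+(KF+\partial_sZ)(\bar t,\bar s)\,.
\]
Adding this to $J(\bar t)$, we find that $J(\bar t)\le-\varepsilon$. Thus $U$ is strictly concave in $\zeta$ near $\bar t$, which is a contradiction. The claim is proved.

As $m(t)\le(F+Z)(t,s_0)$, with equality at $t=0$, the right derivative of $m-y$ at $0$ is nonpositive. By concavity, $m-y\le m(0)$. It remains to let $\varepsilon\to0$.
\end{proof}

\begin{proposition}\label{Prop:W}
Let $T>0$, $KT\le1$ and $\Sigma=\D(T)+\Gamma(T)$. Then
\begin{equation}\label{West}
W^2(\rho_t,\sigma_T)\le C\,\Sigma\,\Big(1+\frac{(T-t)^2}T\Big)\qquad\forall\,t\in[0,T]\,.
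\end{equation}
If $K=0$, then $W^2(\rho_T,\sigma_T)\le4\,\Sigma$.
\end{proposition}

At $t=T$, this gains a factor $T$ over the square of~\eqref{Triangle}.

\begin{proof}
We apply Lemma~\ref{Lem:Max} with $Z=A\,(s-t)^2$ and $A>0$. By~\eqref{Triangle} we have $F(t,t)\le T\,\Sigma$, so that $s_t<S$ as soon as $S>T$ and $A\,(S-T)^2>T\,\Sigma$. Moreover $s_0=0$, $m(0)=0$, and $(F+Z)(t,0)=O(t^2)$ by~\eqref{K1}. Since $\A Z=2A$ and $F(t,s_t)\le m(t)$, we can take $R=2A+2Km$. By~\eqref{K1} and Gronwall's lemma,
\[
F(t,s_t)+A\,(s_t-t)^2=m(t)\le e^{2KT}\big(\D(T)+2AT\big)\,.
\]
With $A=2\Sigma/T$ and $S=2T$, this gives $W^2(\rho_t,\sigma_{s_t})\le C\,\Sigma$ and $(s_t-t)^2\le C\,T$, and~\eqref{West} follows from~\eqref{Lip}. If $K=0$, we take $A=\Gamma(T)/(2T)$ and $S$ large. Then $m(T)\le\Sigma$ and, by~\eqref{Lip},
\[
W^2(\rho_T,\sigma_T)\le4\,F(T,s_T)+4A\,(s_T-T)^2=4\,m(T)\,.\qedhere
\]
\end{proof}

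Since $\Sigma\le2\,H(g)$, this proves~\eqref{W2}.

\subsection{Proof of Theorem~\ref{Thm:Comp}}

Let $T\ge1$ and $KT\le1$. From~\eqref{Upper} and~\eqref{West} we get $\D(T)-\Gamma(T)\le C\,\Sigma/\sqrt T$. Next we apply~\eqref{Window} with $s=T$ and $\tau=\sqrt T$. By~\eqref{West}, the maximum is at most $C\,\Sigma$, so that $\Gamma(T)-\D(T)\le C\,\Sigma/\sqrt T$. Together with~\eqref{Rough}, these estimates show that
\begin{equation}\label{Sharp}
|\D(T)-\Gamma(T)|\le\frac C{\sqrt T}\,\min\{\D(T),\Gamma(T)\}\,.
\end{equation}
This is~\eqref{Comp} for $\varphi=\varphi_1$. The general case follows from Lemma~\ref{Lem:Transfer}.\qed

\subsection{Almost convexity and an improved Wasserstein estimate}

When $K=0$, the entropy is a convex function of time along the diffusion, by~\eqref{D2}. This fails for~\eqref{KFP}, whose entropy production may vanish away from equilibrium. It becomes almost true after averaging in time. Let us denote the mean entropy production on $[a,b]$ by
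\[
\q(a,b):=\frac{\D(b)-\D(a)}{b-a}\,.
\]

\begin{lemma}\label{Lem:Convex}
Assume that $KT\le1$ and let $\epsilon(\tau,T)=\tau^{-1/2}+KT$. Then
\begin{align}
\q(0,T)&\le\big(1+C\,\epsilon(\tau,T)\big)\,\q(0,\tau)&&\mbox{if }1\le\tau\le T\,,\label{Conv1}\\
\q(T-\tau,T)&\le\big(1+C\,\epsilon(\tau,T)\big)\,\q(0,T)&&\mbox{if }1\le\tau\le T/2\,.\label{Conv2}
\end{align}
\end{lemma}

\begin{proof}
Inequality~\eqref{Conv1} follows from~\eqref{Concave} and from~\eqref{Sharp} at times $\tau$ and $T$. To prove~\eqref{Conv2}, assume first that $T/4\le\tau\le T/2$. By~\eqref{Conv1}, $\q(0,T-\tau)\ge(1-C\,\epsilon(T,T))\,\q(0,T)$. Since $T-\tau\le3\tau$, we get
\[
\tau\,\q(T-\tau,T)=T\,\q(0,T)-(T-\tau)\,\q(0,T-\tau)\le\tau\,\big(1+3\,C\,\epsilon(T,T)\big)\,\q(0,T)\,.
\]
In general, choose $n\ge0$ such that $T/4<2^n\tau\le T/2$. We use this estimate to pass from $[0,T]$ to $[T-2^n\tau,T]$. Then, restarting the solution at the left endpoint, we use it to pass from $[T-2^{j+1}\tau,T]$ to $[T-2^j\tau,T]$ for $j=n-1,\dots,0$. The product of the factors is at most
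\[
\exp\Big(C\sum_{j=0}^n\big((2^j\tau)^{-1/2}+K\,2^j\tau\big)\Big)\le1+C\,\epsilon(\tau,T)\,.\qedhere
\]
\end{proof}

Using only Proposition~\ref{Prop:W}, we would prove Theorem~\ref{Thm:Limit} with a logarithmic loss. The reason is that, if both solutions follow the same geodesic with constant speed $\sqrt q$, then $F=\frac q2\,(s-t)^2$ vanishes on the diagonal although $\Sigma$ is of order $q\,T$. In the next result we subtract this profile from $F$. What remains is controlled by the \emph{variation} of the entropy production.

\begin{proposition}\label{Prop:Refined}
Let $T\ge1$ and $2KT\le1$. Then
\[
W^2\big(Q_{T/2}\,\rho_T,\,\sigma_{3T/2}\big)\le C\,T\,\delta\,,\quad\mbox{where}\quad\delta=\big|\q(0,T)-\q(T,2T)\big|+\big(T^{-1/4}+KT\big)\,\D(1)\,.
\]
\end{proposition}

\begin{proof}
We use the notation $r=\D(1)$, $q=\q(0,T)$, $z=s-t$, and
\[
\beta=H(g_T)-H(\sigma_T)\,,\qquad G(a,b)=\tfrac12\,W^2(Q_a\rho_T,\sigma_b)\,,\qquad\Psi=G(T/2,3T/2)\,.
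\]
We have to show that $\Psi\le C\,T\,\delta$.

\smallskip\noindent$\bullet$ \emph{A priori bounds.} By~\eqref{Rough} and~\eqref{Concave}, $r$ is positive, and the quantities $\V(0)$, $\Gamma(1)$, $\Gamma(2T)/T$, $\D(2T)/T$, $q$, $\delta$ and $I(\sigma_s)$, $1\le s\le2T$, are all bounded by $C\,r$. By~\eqref{Sharp},
\begin{equation}\label{Beta}
|\beta|\le C\,r\,\sqrt T\,.
\end{equation}
From~\eqref{D1} we get $W(\sigma_s,\sigma_{s'})\le C\sqrt r\,(1+|s-s'|)$ on $[0,2T]$. Proposition~\ref{Prop:W}, applied with final time $t\le T$, gives $W^2(\rho_t,\sigma_t)\le C\,r\,T$. With~\eqref{Contr}, we deduce that
\begin{equation}\label{Apriori}
F(t,s)\le C\,r\,(T+z^2)\,,\qquad G(a,b)\le C\,r\,\big(T+(b-a-T)^2\big)
\end{equation}
for $t,a\in[0,T]$ and $s,b\in[0,2T]$. In particular $\Psi\le C\,r\,T$, and we may assume that $T\ge100$.

\smallskip\noindent$\bullet$ \emph{Slopes of the entropy.} We claim that
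\begin{align}
|H(\sigma_b)-H(\sigma_T)|&\ge(q-C\delta)\,|b-T|&&\forall\,b\in[0,2T]\,,\label{Slope1}\\
H(g_T)-H(Q_a\rho_T)&\le q\,a+C\,r\,\big(1+\sqrt a+KTa\big)&&\forall\,a\in[0,T]\,.\label{Slope2}
\end{align}
By~\eqref{D2}, the mean value of $I(\sigma_s)$ between $b$ and $T$ is at least $e^{-4KT}\,(\Gamma(2T)-\Gamma(T))/T$. By~\eqref{Sharp}, $(\Gamma(2T)-\Gamma(T))/T$ differs from $\q(T,2T)$ by at most $C\,r/\sqrt T$. This proves~\eqref{Slope1}. If $1\le a\le T$, we use~\eqref{Sharp} for the datum $g_T$, then~\eqref{Conv2} and~\eqref{Conv1} on $[0,T+a]$, and obtain
\[
H(g_T)-H(Q_a\rho_T)\le\big(1+C\,a^{-1/2}\big)\,a\,\q(T,T+a)\le\big(1+C\,a^{-1/2}+CKT\big)\,a\,q\,.
\]
This proves~\eqref{Slope2} for $a\ge1$. The case $a<1$ follows by monotonicity.

\smallskip\noindent$\bullet$ \emph{A lower bound at $t=T$.} Let $s=T+z$ with $|z|\le T/2$. If $z\le0$, we integrate~\eqref{EVI} along $\sigma_b$ and get
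\[
G(0,T)-F(T,s)\le\int_s^T\big(H(\rho_T)-H(\sigma_b)+K\,G(0,b)\big)\,db\,.
\]
Here $H(\rho_T)-H(\sigma_b)\le\beta-(q-C\delta)(T-b)$, by~\eqref{Slope1}. If $z\ge0$, we integrate~\eqref{EVI} along $Q_a\rho_T$ and get
\[
G(z,T+z)-F(T,s)\le\int_0^z\big(H(\sigma_s)-H(Q_a\rho_T)+K\,G(a,s)\big)\,da\,.
\]
Here $H(\sigma_s)-H(Q_a\rho_T)\le-\beta-(q-C\delta)\,z+q\,a+C\,r\,(1+\sqrt a+KTa)$, by~\eqref{Slope1} and~\eqref{Slope2}. We use~\eqref{Apriori} for the terms involving $K\,G$, and notice that $|z|+|z|^{3/2}\le2\,T^{-1/4}\,(T+z^2)$. In both cases, with $z_+=\max\{z,0\}$, we find that
\[
G(z_+,T+z_+)\le F(T,s)-\beta\,z-\frac q2\,z^2+C\,\delta\,(T+z^2)\,.
\]
By~\eqref{Contr} and~\eqref{Apriori}, $\Psi\le e^{KT}\,G(z_+,T+z_+)\le G(z_+,T+z_+)+C\,\delta\,T$. Hence there is a universal constant $C_1$ such that
\begin{equation}\label{Terminal}
F(T,T+z)-\beta\,z-\frac q2\,z^2+C_1\,\delta\,z^2\ge\Psi-C_1\,\delta\,T\qquad\mbox{if }|z|\le T/2\,.
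\end{equation}

\smallskip\noindent$\bullet$ \emph{The barrier.} Let $L$ be a large universal constant and $B=L\,r\,(T^{-2}+K)$. We apply Lemma~\ref{Lem:Max} with $S=2T$ and
\[
Z=-\beta\,z-\frac q2\,z^2+C_1\,\delta\,z^2+B\,\big(z^4+14\,(T-t)\,z^2\big)+L\,r\,e^{-t}\,\big(s+t+2\sqrt T\big)\,.
\]
In the three verifications below, $C$ does not depend on $L$.

First, $(F+Z)(t,t)\le C\,r\,T+L\,r\,(1+2\sqrt T)\le L\,r\,T$. If $|z|\ge T/2$, then~\eqref{Beta} gives $Z\ge(L/4-C)\,r\,z^2\ge L\,r\,T^2/32>L\,r\,T$. Every minimizer therefore satisfies $|s_t-t|<T/2$, and in particular $s_t<S$.

Second, $|\partial_tF(0,s)|\le\sqrt{2\V(0)}\,W(\sigma_0,\sigma_s)\le C\,r\,(1+s)$ by~\eqref{K1}. At $t=0$ we have $z=s\ge0$, so that the terms with factors $C_1$ and $B$ have nonpositive $t$-derivatives. Thus
\[
\partial_t(F+Z)(0,s)\le C\,r\,(1+s)+\beta+q\,s-L\,r\,\big(s+\sqrt T\big)\le0\qquad\forall\,s\in[0,S]\,.
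\]

Third, $\A$ annihilates $z$, $e^{-t}$ and $e^{-t}(s+t)$, while
\[
\A\,z^2=2\,,\qquad\A\,z^4=12\,z^2\,,\qquad\A\big((T-t)\,z^2\big)=-z^2+4z+2\,(T-t)\,.
\]
Since $2KF\le B\,(T+z^2)$ by~\eqref{Apriori}, and $BT\le L\,\delta$, we obtain
\[
\A Z+2KF\le-q+2\,C_1\,\delta+B\,(-z^2+56\,z+29\,T)\le-q+C\,L\,\delta=:R\,.
\]

We now fix $L$. Notice that $m(0)\le Z(0,0)=2L\,r\sqrt T\le C\,\delta\,T$. Lemma~\ref{Lem:Max} and~\eqref{K1} give
\[
m(T)\le\D(T)-q\,(T-1)+C\,\delta\,T=q+C\,\delta\,T\le C\,\delta\,T\,.
\]
On the other hand, $m(T)\ge\Psi-C_1\,\delta\,T$ by~\eqref{Terminal}, because the last two terms of $Z$ are nonnegative. This completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:Limit}}\label{Sec:Limit}

We are going to prove that
\begin{equation}\label{Hell}
\h^2(g_t,\sigma_t)\le C\,(1/t+K)\,H(g)\qquad\forall\,t>0\,.
\end{equation}
As $\h(g_t,\sigma_t)\le\h(g_t,1)+\h(1,\sigma_t)\le2\sqrt{H(g)}$, we may assume that $t\ge8$ and $K\le1/8$. Let
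\[
N=\lfloor2Kt\rfloor+1\,,\qquad T_k=2^{-k}\,t/N\,,\qquad\eta=H(g)/T_0\,.
\]
Then $2KT_0\le1$ and $1/T_0\le1/t+2K<1/2$, and it is enough to show that $\h^2(g_t,\sigma_t)\le C\,\eta$.

Let $n\ge1$ be such that $1\le T_n<2$. We define times $0=t_0<t_1<\dots<t_M=t-T_n$ by taking $2N-1$ steps of length $T_1$, followed by one step of each of the lengths $T_2,\dots,T_n$. With $\ell_j=t_j-t_{j-1}$, let
\[
a_j=Q_{\ell_j/2}\,\rho_{t_j}\,,\qquad b_j=Q_{3\ell_j/2}\,\rho_{t_{j-1}}\,,\qquad\omega_j=W^2(a_j,b_j)/\ell_j\,.
\]

\noindent$\bullet$ \emph{Adding up the errors.} For $j<M$, we have $b_{j+1}=Q_{u_j}a_j$ with $u_j=(3\ell_{j+1}-\ell_j)/2\in[\ell_j/4,\ell_j]$. By~\eqref{Shift},
\[
H\big(b_{j+1}\,|\,\sigma_{t_{j+1}+\ell_{j+1}/2}\big)\le H\big(b_j\,|\,\sigma_{t_j+\ell_j/2}\big)+4\,\omega_j\,.
\]
We start from $b_1=\sigma_{t_1+\ell_1/2}$, and apply~\eqref{Shift} one last time to $a_M$ and $b_M$, with $s=\ell_M/2$. Since $\ell_M=T_n$, this gives
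\begin{equation}\label{Sum}
H\big(Q_{T_n}\rho_{t_M}\,|\,\sigma_t\big)\le4\sum_{j=1}^M\omega_j\,.
\end{equation}

\noindent$\bullet$ \emph{The long steps.} For $j\le2N-1$, we apply Proposition~\ref{Prop:W} and~\eqref{Rough} to the datum $g_{t_{j-1}}$. With~\eqref{Contr}, we get $\omega_j\le C\,(\D(t_j)-\D(t_{j-1}))/T_1$. The sum telescopes, and is at most $C\,\eta$ regardless of $N$.

\smallskip\noindent$\bullet$ \emph{The dyadic steps.} Let $\pi_k=\q(t-T_k,t)$. We have $\pi_0\le\eta$ and, by~\eqref{Conv2},
\[
\pi_k\le\big(1+C\,T_k^{-1/2}+CKT_k\big)\,\pi_{k-1}\,,\qquad1\le k\le n\,.
\]
Since $\sum_{k=0}^n(T_k^{-1/4}+KT_k)\le C$, it follows that $\pi_k\le C\,\eta$ and $\sum_k(\pi_k-\pi_{k-1})_+\le C\,\eta$. The $\pi_k$ are nonnegative, so that
\[
\sum_{k=1}^n|\pi_k-\pi_{k-1}|\le\pi_0+2\sum_{k=1}^n(\pi_k-\pi_{k-1})_+\le C\,\eta\,.
\]
Inequality~\eqref{Conv2} on the interval $[t-T_0,u+1]$, with $\tau=1$, also shows that
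\begin{equation}\label{Local}
\q(u,u+1)\le C\,\eta\qquad\forall\,u\in[t-T_1,t]\,.
\end{equation}
For $k\ge2$, the step of length $\ell_j=T_k$ goes from $t-2T_k$ to $t-T_k$, and $\q(t-2T_k,t-T_k)=2\pi_{k-1}-\pi_k$. Proposition~\ref{Prop:Refined} for the datum $g_{t-2T_k}$ gives
\[
\omega_j\le C\,|\pi_k-\pi_{k-1}|+C\,\big(T_k^{-1/4}+KT_k\big)\,\eta\,.
\]
Altogether, the right-hand side of~\eqref{Sum} is at most $C\,\eta$.

\smallskip\noindent$\bullet$ \emph{The last step.} By~\eqref{Shift} with $b=w$, and by~\eqref{K1},
\[
H\big(Q_{T_n}\rho_t\,|\,Q_{T_n}\rho_{t_M}\big)\le W^2(\rho_t,\rho_{t_M})/T_n\le T_n\,\pi_n\le C\,\eta\,.
\]
Since $T_n/2\le1$, we deduce from~\eqref{Recov}, from~\eqref{Rough} for the datum $g_t$, and from~\eqref{Local} that
\[
H\big(g_t\,|\,Q_{T_n}\rho_t\big)\le H(g_t)-H(Q_1\rho_t)\le C\,\q(t,t+1)\le C\,\eta\,.
\]
These two estimates, \eqref{Sum} and the triangle inequality for $\h$ prove~\eqref{Hell}.

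\smallskip
As $2\,(a-b)^2/(a+b)\le4\,(\sqrt a-\sqrt b)^2$, we have established~\eqref{Limit} for $\varphi_1$, hence for all admissible $\varphi$ by Lemma~\ref{Lem:Transfer}. The first estimate in~\eqref{L1L2} follows by the Cauchy-Schwarz inequality. For the second one, we take $\varphi=\varphi_2$ and $g=1+\varepsilon f$ with $f$ bounded and of zero mean, and argue by density.\qed

\subsection{Proof of Corollary~\ref{Cor:Hypo}}\label{Sec:Cor}

In (i) and (ii) we may assume that $\Lambda>0$. Let $\xi=\Lambda+K$. Since $\E_\varphi[\Pi g]\le\E_\varphi[g]$, we know that
\begin{equation}\label{Coercive}
\Dd_s[g]\ge\big(1-e^{-\Lambda s}\big)\,\E_\varphi[g]\,.
\end{equation}
By iteration and monotonicity, it is enough to find $T>0$ such that $\lambda T\le1$ and $\E_\varphi[P_Tg]\le e^{-\lambda T}\E_\varphi[g]$ for all $g$.

\smallskip\noindent(i) Let $T>0$ solve $\xi\,T^2=1+T$. Then $1+T+KT^2=(\Lambda+2K)\,T^2\le2\,(1+T)$, and $\xi\,(1+T)\le2\,(1+\xi)$. By~\eqref{AllT}, Lemma~\ref{Lem:Transfer} and~\eqref{Coercive} with $s=c_0/(\Lambda+2K)$,
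\[
\Dk_T[g]\ge c\,\frac T{1+T}\,\frac\Lambda\xi\,\E_\varphi[g]\ge\lambda\,T\,\E_\varphi[g]\,,\qquad\lambda=\frac{c\,\Lambda}{2\,(1+\xi)}\,.
\]
This forces $\lambda T\le1$ and proves (i).

\smallskip\noindent(ii) We may assume that $\xi\le1$, since otherwise $\lambda\le0$. Let $T=1/\xi$. By~\eqref{Comp} and~\eqref{Coercive},
\[
\E_p[P_Tg]\le e^{-\Lambda T}\Big(1+C\sqrt\xi\,\big(e^{\Lambda T}-1\big)\Big)\,\E_p[g]\le e^{-\Lambda T\,(1-2C\sqrt\xi)}\,\E_p[g]\,,
\]
because $\Lambda T\le1$.

\smallskip\noindent(iii) The upper bounds on $t_\varphi$ follow from (i). Conversely, let $g=w(x)$ be smooth and regular, with $I=I(w)<\infty$, and let $\omega(t)=W(w,\rho_t)$. By~\eqref{HWI},
\[
\D(t)+\V(t)=H(w)-H(\rho_t)\le\sqrt I\,\omega+\tfrac K2\,\omega^2\,.
\]
If $K=0$, then~\eqref{Triangle} yields $\D(t)\le t\,I$. If $K>0$, the right-hand side is at most $y^2/2$ with $y=\sqrt{I/K}+\sqrt K\,\omega$. By~\eqref{K1}, $y(t)\le y(0)+\sqrt K\int_0^ty$, so that $\D(t)\le e^{2\sqrt Kt}\,I/(2K)$. By Lemma~\ref{Lem:Transfer}, the same bounds hold between $\Dk_t[w]$ and $\I_\varphi[w]$, with an extra factor $2$. For $t>t_\varphi$ we have $\E_\varphi[w]\le2\,\Dk_t[w]$. Hence $t_\varphi<\infty$ implies $\Lambda>0$, and $\Lambda\ge1/(4\,t_\varphi)$ if $K=0$.

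It remains to show that $t_\varphi\ge1/7$ if $K=0$. For $t>t_\varphi$, a linearization at $g=1$ gives $\|P_tf\|_2\le\|f\|_2/\sqrt2$ for all $f\in\mathrm L^2(\mu)$ with zero mean. Let $f$ be $\psi(x)+|v|^2/2$ minus its mean. This function is in $\mathrm L^2(\mu)$ because $\psi$ is convex, and $\|f\|_2^2\ge d/2$. It\^o's formula gives $P_tf-f=\int_0^tP_u(d-|v|^2)\,du$, so that $\|P_tf-f\|_2\le t\sqrt{2d}\le2t\,\|f\|_2$. Therefore $2t\ge1-1/\sqrt2>2/7$.\qed

\subsection{Optimality}\label{Sec:Opt}

We return to a general friction and take $d=1$.

First let $\nu$ be the standard Gaussian measure, so that $K=0$, and let $g\mu$ be the translate of $\mu$ by $(1,\pm1)$. Then $(P_tg)\,\mu$ is the translate by $(x(t),x'(t))$, where $x''+\gamma x'+x=0$, and $(Q_s\Pi g)\,\mu$ is the translate by $(e^{-s},0)$. We choose $t=\gamma$, so that $\sqrt{\gamma t}=\gamma$. As $\gamma\to\infty$,
\[
x(\gamma)=e^{-1}\,(1\pm\gamma^{-1})+O(\gamma^{-2})\,,\qquad x'(\gamma)=O(\gamma^{-1})\,.
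\]
A translation by a vector of length $\ell$ has entropy $\E_p=(e^{p(p-1)\ell^2/2}-1)/(p-1)$, with $\E_1=\ell^2/2$. Thus $\Dk_\gamma/\Dd_1=1\mp c_p/\gamma+O(\gamma^{-2})$ with $c_p>0$, for every $p\in[1,2]$, and the exponent in~\eqref{Comp} is optimal on both sides. The $\mathrm L^1$, $\mathrm L^2$ and $W_2$ distances between the two solutions are all of order $1/\gamma$. This shows that~\eqref{W2} and the term $1/(\gamma t)$ in~\eqref{Limit} have the optimal order.

Next let $\psi$ be even, with $|\psi''|\le1$, $\psi''=-1$ on $[-\gamma,\gamma]$ and $\psi''=1$ outside $[-\gamma-1,\gamma+1]$, so that $K=1$. Let $g\mu=\mathcal N(0,1)\otimes\mathcal N(\gamma,1)$. For $\gamma\ge1$ we have $\psi(0)\le C\gamma^2$ and $\E_1[g]\le C\gamma^2$. Let $(X_t,V_t)$ be the Langevin process with law $(P_tg)\,\mu$. Until $X$ leaves $[-\gamma,\gamma]$, it solves a linear equation and
\[
X_{\gamma s}+\gamma^{-1}V_{\gamma s}=X_0+\gamma^{-1}V_0+\int_0^sX_{\gamma u}\,du+\sqrt2\,B_s\,,
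\]
where $B$ is a Brownian motion. Fix $s>0$ and let $\gamma\to\infty$. The probability of an exit before time $\gamma s$ tends to $0$, and $X_{\gamma s}$ converges in law to $Y_s$, where $dY=Y\,ds+\sqrt2\,dB$ and $Y_0\sim\mathcal N(1,1)$. Since $e^{-s}Y_s$ is Gaussian with mean $1$ and variance less than $2$, we have $\mathbb P(Y_s>0)>3/4$. But $Q_s\Pi g$ is even, so that $\|P_{\gamma s}g-Q_s\Pi g\|_{\mathrm L^1(\mu)}\ge1/2$ for large $\gamma$. At $t=\gamma s$ we have $\E_1[g]/(\gamma t)\le C/s$ and $K\,\E_1[g]/\gamma^2\le C$. As $s$ is arbitrary, the term $K/\gamma^2$ in~\eqref{Limit} cannot be replaced by $o(K/\gamma^2)$.

\subsection{Concluding remarks}

Theorem~\ref{Thm:Comp} applies to nonlinear entropy -- entropy production inequalities as well. Assume that $\I_\varphi\ge\Theta(\E_\varphi)$, where $\Theta\ge0$ is locally Lipschitz and $\Theta(0)=0$, as in the improved inequalities of~\cite{AD}. If $y'=-\Theta(y)$ and $y(0)=\E_\varphi[g]$, then $\E_\varphi[Q_s\Pi g]\le y(s)$, and therefore
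\[
\E_\varphi[g]-\E_\varphi[P_tg]\ge\kappa^{-1}\int_0^{t/\gamma}\Theta\big(y(s)\big)\,ds\qquad\mbox{if }\gamma t\ge1\mbox{ and }Kt\le\gamma\,.
\]
The lack of a global improved inequality for the kinetic equation was pointed out in~\cite{DL}. The above estimate is such an inequality, integrated in time and up to the factor $\kappa$.

The uniformity in $\varphi$ of Corollary~\ref{Cor:Hypo} gives information even on the Gibbs entropy. Assume that $\psi$ is convex and that $\nu$ has Poincar\'e constant $C_P$. It may happen that $\Lambda_{\varphi_1}=0$, in which case Proposition~\ref{Prop:Lu} gives no decay. The Poincar\'e inequality for $w^{p/2}$, together with $\int w^{p/2}d\nu\le1$, shows that $\Lambda_{\varphi_p}\ge2\,(p-1)/C_P$. If $\int g^2\,d\mu\le e^R$ with $R\ge1$, we choose $p=1+1/R$, so that $\int g^p\,d\mu\le e$ and $\E_p[g]\le2R$. Since $\E_1\le\E_p$, the friction $\gamma=(C_PR)^{-1/2}$ yields
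\[
\E_1[P_tg]\le2e\,R\,\exp\Big(-\frac{c\,t}{\sqrt{C_P\,R}}\Big)\,.
\]
The entropy is thus below $\varepsilon\le1/2$ after a time of order $\sqrt{C_PR}\,\log(R/\varepsilon)$, whereas a direct use of $\mathrm L^2$ hypocoercivity gives a time which is linear in $R$. A square-root dependence on $R$, up to a logarithm, was obtained in~\cite{LuLuo} under a logarithmic Sobolev inequality.

Our constants have not been optimized, and the method does not identify the exact decay rate at a fixed friction. We do not know whether $\kappa_\varphi$ can be replaced by $1$ in~\eqref{Comp} for every admissible $\varphi$.

\end{document}
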